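\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}

\numberwithin{equation}{section}

\newtheorem*{thm*}{Theorem}
\newtheorem*{prop*}{Proposition}
\newtheorem*{lem*}{Lemma}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem*{dfn*}{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\sch}{\mathrm{sch}}
\newcommand{\st}{\mathrm{st}}

\title{Chow groups of algebraic stacks via affine charts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

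\begin{abstract}
We show that Kresch's Chow groups of an algebraic stack of finite type over a field, with affine stabilizers, are the inverse limit of the Chow groups of the affine schemes smooth over it.
We deduce that operational Chow groups do not change when stacks are admitted as test objects, and that the Chow ring of a smooth stack coincides with its operational Chow ring.
This answers questions of Bae--Holmes--Pandharipande--Schmitt--Schwarz and Holmes--Spelier, with integer coefficients and in every characteristic.
In the proof, joins of affine charts take the place of Totaro's approximations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a linear algebraic group over a field $k$.
In \cite[Theorem~1.3]{Tot}, Totaro shows that an element of the Chow ring of $BG$ is the same thing as a characteristic class, that is, a functorial assignment of Chow classes to $G$-torsors on smooth varieties.
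Edidin and Graham extended this to quotient stacks \cite[Proposition~19]{EG}.
Beyond quotient stacks, the two descriptions lead to two different definitions.
Kresch's groups $A_*(\X)$ are made from cycles and have an excision sequence \cite{Kre}.
The operational ring $A^*_{\sch}(\X)$ consists of operations on the Chow groups of the schemes over $\X$; it is where the universal double ramification cycle is constructed \cite{BHPSS}.
When $\X$ is smooth of dimension $d$ with affine stabilizers, the intersection product gives a map
\begin{equation}
 \label{Psi}
 \Psi\colon A_{d-*}(\X)\longrightarrow A^*_{\sch}(\X).
\end{equation}
With rational coefficients it is bijective for Deligne--Mumford stacks, and both its injectivity and its surjectivity in general are left open in \cite[\S2.3]{BHPSS}.
Our purpose is to prove that $\Psi$ is always an isomorphism.

There is a companion question, which also makes sense for singular stacks.
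Bae and Schmitt \cite[Appendix~C]{BS} use a ring $A^*_{\st}(\X)$ of operations on the Chow groups of all \emph{stacks} over $\X$.
Holmes and Spelier \cite{HS} point out that the restriction $A^*_{\st}(\X)\to A^*_{\sch}(\X)$ is not known to be bijective, even for smooth $\X$.
The best result we know in this direction is in the recent preprint \cite{Biv}.
It gives a positive answer to a version of this question, assuming that every quasi-compact open substack of $\X$ receives a projective surjection from a quotient stack.
We show that the restriction is bijective with no such assumption, and for bivariant groups as well.

Both answers come from one description of Kresch's groups.
Call a smooth morphism $U\to\X$ from an affine scheme a \emph{chart}, and let $d_U$ be its relative dimension.
We prove that
\begin{equation}
 \label{intro}
 A_n(\X)\xrightarrow{\ \sim\ }\varprojlim_{U}A_{n+d_U}(U)
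\end{equation}
for every stack $\X$ of finite type with affine stabilizers, where $U$ runs over all charts.
Chow groups do not form a sheaf, so to construct a class from local data one expects to glue cycle complexes, together with all higher homotopies.
This is what the motivic approach does (see \cite[Appendix~B]{Kha} for its comparison with Kresch's groups).
By \eqref{intro}, the higher homotopies can be forgotten.

Here is the idea of the proof.
For a quotient stack, \eqref{intro} holds because some charts have highly acyclic fibers.
They come from vector bundles and Jouanolou's device, and on a general stack we have no supply of vector bundles.
We show instead that every chart becomes null-homotopic over $\X$ in a larger chart.
The model is Milnor's observation that a space is null-homotopic in its join with itself.
A join is a union of two mapping cylinders.
We realize each cylinder as a deformation to the normal cone, and glue the two along their special fibers.
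The result is singular over $\X$, but it is smooth over the closed substack $\{t_0t_1=0\}$ of $\X\times\A^2$.
A theorem of Alper, Hall, Halpern-Leistner and Rydh \cite{AHHR} then extends it to a chart.
We have no control over the Chow groups of this extension, but the unwanted classes die under restriction, and this is enough for an induction over a stratification by quotient stacks.
The induction uses cycles with coefficients in $K_1$, in the manner of \cite[\S4]{Kre}.

The paper is arranged as follows.
Section~\ref{sec:review} collects the known results that we use.
In Section~\ref{sec:main}, we state the main theorem, which is a relative form of \eqref{intro}, and construct joins of charts.
In Section~\ref{sec:scheme}, we study the charts after base change to a quasi-projective scheme.
The main theorem is proved in Section~\ref{sec:stack}, and the two questions above are answered in Section~\ref{sec:op}.

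\subsection*{Notation and conventions}
The field $k$ is arbitrary.
Schemes and algebraic spaces are quasi-separated and of finite type over $k$, except for spectra of fields.
A \emph{stack} is an algebraic stack of finite type over $k$, with quasi-compact and separated diagonal as in \cite{LMB}, \emph{whose geometric stabilizers are affine}.
This class is closed under fiber products.
For $U$ and $\Y$ over $\X$, we write $U_\Y:=U\times_\X\Y$.
We fix $\Lambda=\mathbb{Z}$ or $\mathbb{Q}$, and all Chow groups and Milnor $K$-groups are tensored with $\Lambda$.
Relative dimensions are locally constant functions, and a group indexed by such a function means the direct sum over the connected components.

\section{Review of Chow groups and charts}
\label{sec:review}

\subsection{}
\label{kresch}
We use the following properties of Kresch's groups $A_n(\X)$; see \cite[Theorem~2.1.12, \S\S2--3]{Kre}.
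\begin{enumerate}[label=(K\arabic*)]
 \item\label{K1} For algebraic spaces, they are the usual Chow groups. For quotient stacks, they are the groups of \cite{EG}, and in particular vanish for $n>\dim\X$.
 \item\label{K2} There are flat pullbacks, projective pushforwards, and refined Gysin maps of regular closed immersions, with the usual compatibilities. The pullback to a vector bundle is bijective.
 \item\label{K3} For a closed substack $\Z\subset\X$, the sequence $A_n(\Z)\to A_n(\X)\to A_n(\X\setminus\Z)\to0$ is exact.
 \item\label{K4} Cycles on $\X$ have classes in $A_*(\X)$, compatibly with flat pullback and closed immersions. The divisor of a rational function on an integral closed substack has class zero. The group $A_*(\X)$ is generated by the elements $\pi_*\gamma$, where $\pi\colon\X'\to\X$ is projective and the pullback of $\gamma$ to some vector bundle on $\X'$ is the class of a cycle.
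\end{enumerate}

\subsection{}
\label{rost}
For a quasi-projective scheme $Y$, let $C_*(Y,n)$ be Rost's complex
\[
 C_i(Y,n):=\bigoplus_{y\in Y,\ \dim\overline{\{y\}}=n+i}K^{\mathrm{M}}_i(k(y)),
\]
and let $H_i(Y,n)$ be its homology.
Thus $H_0(Y,n)=A_n(Y)$.
The following facts are found in \cite{Ros} and \cite[\S\S49--55]{EKM}; see also \cite{Deg}.

The complexes have proper pushforwards and flat pullbacks, which commute in Cartesian squares.
A closed subscheme $Z\subset Y$ gives a short exact sequence of complexes, and hence a localization sequence
\[
 \cdots\to H_i(Z,n)\to H_i(Y,n)\to H_i(Y\setminus Z,n)\xrightarrow{\ \partial\ }H_{i-1}(Z,n)\to\cdots,
\]
compatible with these operations.
The pullback to a torsor under a vector bundle is bijective on homology.

A regular closed immersion $j$ has a Gysin map $j^*$ on $H_*$.
It is the specialization to the normal bundle, which is a map of complexes defined by the deformation to the normal cone, followed by the inverse of the pullback to that bundle.
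Gysin maps are functorial, commute with flat pullback, and satisfy $j^*p^*=(pj)^*$ when $p$ and $pj$ are smooth.
Therefore, as in \cite[\S6.6]{Ful}, a morphism $f=pj$ of quasi-projective schemes with $p$ smooth and $j$ a regular closed immersion has a well-defined and functorial pullback $f^*=j^*p^*$.
On $H_0$ it is Fulton's pullback.

In particular, for a fixed quasi-projective scheme $V$, the group $H_i(Q,n+\dim(Q/V))$ is contravariant for all morphisms between smooth quasi-projective $V$-schemes $Q$.
The sections $0,1\colon Q\to Q\times\A^1$ induce the same map, since both maps are inverse to the pullback by the projection.

\subsection{}
\label{charts}
A \emph{chart} of a stack $\X$ is a smooth morphism $u\colon U\to\X$ with $U$ an affine scheme.
It need not be surjective.
We denote its relative dimension by $d_U$.
A morphism of charts is a morphism over $\X$, the $2$-isomorphism being part of the data.
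Charts form an essentially small category $\Ch(\X)$ with finite disjoint unions.

Let $T\subset W$ be a closed immersion of charts.
After a smooth base change $X\to\X$ with $X$ a scheme, it is \'etale locally the inclusion of a coordinate subspace
\begin{equation}
 \label{local}
 \A^a_X\subset\A^{a+b}_X.
\end{equation}
So it is regular, and it stays regular of the same codimension after any base change $\Y\to\X$.
Its deformation to the normal cone also commutes with such base changes.

Any morphism of charts $\varphi\colon U\to U'$ is the composition of a closed immersion $U\to U'\times\A^m$ and the projection.
By \ref{K2}, for any $\Y\to\X$ we get
\[
 \varphi^!\colon A_{n+d_{U'}}(U'_\Y)\longrightarrow A_{n+d_U}(U_\Y),
\]
which is independent of the factorization and functorial in $\varphi$.

\begin{lem*}
We have $\varphi^!u'^*=u^*$ on $A_n(\Y)$.
\end{lem*}
\begin{proof}
Both sides commute with projective pushforward and with pullback to vector bundles.
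By \ref{K4}, it suffices to treat the fundamental class of an integral stack $\Y$.
Since $U_\Y\to U'_\Y\times\A^m$ is regular of the same codimension as $U\to U'\times\A^m$, we have $\varphi^![U'_\Y]=[U_\Y]$.
\end{proof}

\subsection{}
\label{structure}
We need four results on the geometry of a stack $\X$.
\begin{enumerate}[label=(S\arabic*)]
 \item\label{S1} For a field $K$, every morphism $\Spec K\to\X$ lifts to a chart \cite[Th\'eor\`eme~6.3]{LMB}.
 \item\label{S2} If $\X$ is reduced and non-empty, it has a non-empty open substack which is quasi-affine over $B\GL_N$ for some $N\geq1$ \cite[Proposition~8.2]{HR}.
 \item\label{S3} If $\X_0\subset\X$ is a closed substack, every chart of $\X_0$ is of the form $U_{\X_0}$ for a chart $U$ of $\X$ \cite[Theorem~1.2]{AHHR}.
 \item\label{S4} If $N\to D_0$ and $N\to D_1$ are closed immersions of affine schemes, then $\Spec\bigl(\cO(D_0)\times_{\cO(N)}\cO(D_1)\bigr)$ is their pushout among quasi-separated algebraic stacks \cite[Theorem~1.8]{AHHR}.
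\end{enumerate}

\begin{lem*}
A morphism from an affine scheme $J$ to a separated algebraic space $Y$ lifts to a chart of $Y$.
\end{lem*}
\begin{proof}
Choose a closed immersion $J\to\A^m$.
Then $J\to Y\times\A^m$ is a closed immersion, and we apply \ref{S3} to the identity chart of $J$.
\end{proof}

\section{Main result and joins of charts}
\label{sec:main}

\subsection{}
\label{main}
We can now state our main result.

\begin{thm*}
Let $\X$ be a stack and $n$ an integer.
\begin{enumerate}
 \item\label{main1} For every morphism of stacks $\Y\to\X$, the flat pullbacks induce an isomorphism
 \[
  A_n(\Y)\xrightarrow{\ \sim\ }\varprojlim_{U\in\Ch(\X)}A_{n+d_U}(U_\Y).
 \]
 \item\label{main2} There is a chart $U$ of $\X$ such that $A_n(\X)\to A_{n+d_U}(U)$ is split injective.
\end{enumerate}
\end{thm*}

The proof is completed in \S\ref{proofmain}.

\begin{rem}
\leavevmode
\begin{enumerate}
 \item For $\Y=\X$, we get \eqref{intro}. Its right-hand side involves only Fulton's Chow groups of affine schemes.
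 \item One cannot restrict to the charts coming from a fixed atlas: the class of a point on $\mathbb{P}^1$ vanishes on the standard affine cover. The chart in \eqref{main2} depends on $n$, and we give no bound for its dimension.
\end{enumerate}
\end{rem}

\subsection{}
\label{join}
The rest of this section contains the geometric part of the proof.
Let $J$ and $W$ be schemes over $\X$.
A \emph{homotopy} is a morphism $J\times\A^1\to W$ over $\X$, where $J\times\A^1$ maps to $\X$ through $J$.
Two morphisms $a,b\colon J\to W$ over $\X$ are \emph{homotopic}, written $a\simeq b$, if they are connected by a finite chain of homotopies.
This relation is preserved by composition on either side.

\begin{prop*}
Let $f_0\colon T\to U_0$ and $f_1\colon T\to U_1$ be morphisms of charts of $\X$.
There are a chart $W$ and morphisms of charts $g_i\colon U_i\to W$ such that $g_0f_0\simeq g_1f_1$.
\end{prop*}
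\begin{proof}
We first replace the $f_i$ by closed immersions with isomorphic conormal sheaves.
Since $U_i$ is affine, there are an integer $r$ and locally free sheaves $M_i$ with $\Omega_{U_i/\X}\oplus M_i\cong\cO^r$ for $i=0,1$.
Choose a closed immersion $\iota\colon T\to\A^m$, and put
\[
 W_i:=\Spec(\Sym M_i)\times\A^m.
\]
This is a vector bundle over $U_i$, and $\Omega_{W_i/\X}$ is free of rank $l:=r+m$.
The morphism $f_i$, the zero section of $\Spec(\Sym M_i)$, and $\iota$ define a closed immersion $j_i\colon T\to W_i$.
Let $N_i$ be its conormal sheaf.
The conormal sequence splits because $T$ is affine, so $N_i\oplus\Omega_{T/\X}\cong\cO^l$.
Hence
\[
 N_0\oplus\cO^l\cong N_0\oplus\Omega_{T/\X}\oplus N_1\cong\cO^l\oplus N_1.
\]
Replacing $W_i$ by $W_i\times\A^l$ and $j_i$ by $(j_i,0)$, we may fix an isomorphism $N_0\cong N_1$.
Let $N\to T$ be the common normal bundle.
If $z_i\colon U_i\to W_i$ is the zero section, then $z_if_i\simeq j_i$ by scalar multiplication.

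Next, let $I_i\subset\cO(W_i)$ be the ideal of $T$, and consider the affine deformation space
\[
 D_i:=\Spec\cO(W_i)[t_i,\,t_i^{-1}I_i].
\]
The morphism $D_i\to\X\times\A^1$ is smooth, as one sees in the local model \eqref{local}.
Its fiber over $t_i=1$ is $W_i$, and its fiber over $t_i=0$ is $N$.
The ideal generated by $t_i^{-1}I_i$ defines a closed immersion $T\times\A^1\to D_i$.
This is a homotopy from the zero section $T\to N$ to $j_i$.

Let $P$ be the affine scheme obtained by gluing $D_0$ and $D_1$ along $N$, and put $C:=\Spec k[t_0,t_1]/(t_0t_1)$.
The morphisms $D_i\to\X$ both restrict to $N\to T\to\X$.
By \ref{S4}, we obtain a morphism
\[
 P\longrightarrow\X\times C,
\]
where $t_i$ is extended by zero to $D_{1-i}$.
We claim that it is smooth.
Take a chart $X=\Spec B$ of $\X$ and an \'etale morphism $\Spec R\to P_X$.
Put $R_i:=R\otimes_{\cO(P)}\cO(D_i)$ and $\overline{R}:=R\otimes_{\cO(P)}\cO(N)$.
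Since $R$ is flat over $\cO(P)$, we have $R=R_0\times_{\overline{R}}R_1$.
Moreover, $R_i$ is smooth over $B[t_i]$, and $\overline{R}=R_i/t_iR_i$.
By the gluing of flat modules \cite[Th\'eor\`eme~2.2]{Fer}, $R$ is flat over
\[
 B[t_0]\times_BB[t_1]=B\otimes_k\cO(C),
\]
and its base change to $B[t_i]$ is $R_i$.
Thus $R$ is a flat algebra of finite type with smooth fibers, which proves the claim.

Finally, apply \ref{S3} to the closed substack $\X\times C\subset\X\times\A^2$.
We get an affine scheme $W$, smooth over $\X\times\A^2$, and a closed immersion $P\to W$ over $\X$.
Let $g_i$ be the composition
\[
 U_i\xrightarrow{\ z_i\ }W_i\longrightarrow D_i\longrightarrow P\longrightarrow W.
\]
Both $g_0f_0$ and $g_1f_1$ are homotopic to $T\to N\to W$.
\end{proof}

\subsection{}
\label{contract}
We use the proposition in the following form.

\begin{cor*}
Let $J$ be an affine scheme over $\X$, let $U$ be a chart, and let $a,b\colon J\to U$ be morphisms over $\X$.
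There is a morphism of charts $\varphi\colon U\to U'$ with $\varphi a\simeq\varphi b$.
We may take $\varphi$ to be a closed immersion.
\end{cor*}
\begin{proof}
The algebraic space $U\times_\X U$ is separated.
By Lemma~\ref{structure}, the morphism $(a,b)$ lifts to a chart $T$ of $U\times_\X U$.
Then $T$ is a chart of $\X$, and it suffices to treat the two projections $p_0,p_1\colon T\to U$.
Apply Proposition~\ref{join} to the morphisms $(p_i,\mathrm{id})\colon T\sqcup U\to U$.
We get $g_0,g_1\colon U\to W$ with $g_0p_0\simeq g_1p_1$ and $g_0\simeq g_1$.
Thus $g_0p_0\simeq g_0p_1$.
For a closed immersion $\iota\colon U\to\A^m$, the closed immersion $\varphi:=(g_0,\iota)\colon U\to W\times\A^m$ is homotopic to $(g_0,0)$, so it has the same property.
\end{proof}

\section{Approximation over a scheme}
\label{sec:scheme}

\subsection{}
\label{exh}
For the relative form of the theorem, we need other index categories than $\Ch(\X)$.
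Let $\D$ be an essentially small category with a functor to $\Ch(\X)$.
We denote an object and its chart by the same letter.

\begin{dfn*}
We say that $\D$ is \emph{exhaustive} for $\X$ if the following conditions hold.
\begin{enumerate}[label=(E\arabic*)]
 \item\label{E1} The category $\D$ is non-empty, and any two objects map to a common object.
 \item\label{E2} For a field $K$, every morphism $\Spec K\to\X$ lifts to an object of $\D$.
 \item\label{E3} For an affine scheme $J$ over $\X$, an object $U$, and morphisms $a,b\colon J\to U$ over $\X$, there is $\varphi\colon U\to U'$ in $\D$ with $\varphi a\simeq\varphi b$.
\end{enumerate}
\end{dfn*}

By \ref{S1} and Corollary~\ref{contract}, the category $\Ch(\X)$ is exhaustive.
Until the end of \S\ref{limit}, we fix $\X$ and an exhaustive category $\D$.

A contravariant functor $F$ from $\D$ to Abelian groups is \emph{negligible} if, for every $U$, there is $\varphi\colon U\to U'$ with $F(\varphi)=0$.
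Subfunctors and quotients of negligible functors are negligible.
So are extensions, as one sees by composing two such morphisms.
Thus the negligible functors form a Serre subcategory.
A morphism of functors is an \emph{almost isomorphism} if its kernel and cokernel are negligible.
The five lemma in the quotient category applies to this notion.
We regard an Abelian group as a constant functor.

\subsection{}
\label{hfun}
Let us call a morphism $\V\to\X$ \emph{admissible} if $U_\V$ is a quasi-projective scheme for every chart $U$ of $\X$.
Any composition of immersions, projective morphisms and vector bundle projections is admissible.
For such $\V$, we put
\[
 h_i(\V,n)(U):=H_i(U_\V,n+d_U).
\]
By \S\ref{rost} and \S\ref{charts}, this is a contravariant functor on $\D$.
Flat pullback in $\V$ gives morphisms of functors.
For $i=0$ the transition maps are the maps $\varphi^!$, so Lemma~\ref{charts} gives a morphism $A_n(\V)\to h_0(\V,n)$.

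For a closed substack $\Z\subset\V$, the localization sequences form an exact sequence of functors
\begin{equation}
 \label{loc}
 \cdots\to h_i(\Z,n)\to h_i(\V,n)\to h_i(\V\setminus\Z,n)\xrightarrow{\ \partial\ }h_{i-1}(\Z,n)\to\cdots.
\end{equation}
Indeed, the deformation space of a closed immersion of charts commutes with base change to $\Z$, $\V$ and $\V\setminus\Z$.
So the specialization maps form a morphism of short exact sequences of complexes, and the same holds for the flat pullbacks which enter the definition of $\varphi^*$.

\subsection{}
\label{schemecase}
The next lemma is the only place where homotopies are used to compute homology.

\begin{lem*}
Let $V\to\X$ be admissible, with $V$ a quasi-projective scheme.
Then the flat pullback $H_i(V,n)\to h_i(V,n)$ is an almost isomorphism for all $i$ and $n$.
\end{lem*}
\begin{proof}
We use Noetherian induction on $V$.
By \eqref{loc} and the five lemma, we may assume that $V$ is reduced, and replace it by any non-empty open subscheme.
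A generic point of $V$ lifts to an object $U_0$ by \ref{E2}, and the lift spreads out.
So we may assume that $V\to\X$ lifts to $U_0$.

Let $U$ be an object of $\D$.
To check negligibility at $U$, we may replace $U$ by an object to which it maps.
By \ref{E1}, we may therefore assume that $p\colon U_V\to V$ has a section $s$.
Since $s^*p^*=\mathrm{id}$, the kernel vanishes at $U$.

For the cokernel, Jouanolou's device \cite[Lemme~1.5]{Jou} gives a torsor $q\colon J\to U_V$ under a vector bundle, with $J$ affine.
The two $V$-morphisms $q,\,spq\colon J\to U_V$ correspond to morphisms $J\to U$ over $\X$.
By \ref{E3}, there is $\varphi\colon U\to U'$ such that $\varphi_Vq$ and $\varphi_Vspq$ are homotopic over $V$.
All the schemes involved are smooth and quasi-projective over $V$, so \S\ref{rost} gives
\[
 q^*\varphi_V^*=q^*p^*s^*\varphi_V^*.
\]
As $q^*$ is bijective, the image of $\varphi_V^*$ lies in the image of $p^*$.
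Thus $\varphi$ induces zero on the cokernels.
\end{proof}

\section{Approximation over a stack}
\label{sec:stack}

\subsection{}
\label{stackcase}
We now pass from schemes to $\X$ itself.

\begin{prop*}
For every closed substack $\Y\subset\X$, the morphism $A_n(\Y)\to h_0(\Y,n)$ is an almost isomorphism.
\end{prop*}
\begin{proof}
We use Noetherian induction on $\Y$, which we may assume to be reduced and non-empty.
By \ref{S2}, there is a non-empty open substack $\V\subset\Y$ with a quasi-affine morphism to $B\GL_N$.
Let $\mathcal{E}$ be the corresponding locally free sheaf of rank $N$.
The claim holds for the reduced complement $\Z:=\Y\setminus\V$ by induction.

We first treat $\V$ by Totaro's approximation.
Choose $m\geq N$ with $m-N+1>\dim\V-n$.
Let $E\to\V$ be the vector bundle of homomorphisms $\cO^m\to\mathcal{E}$, of rank $e:=mN$, and let $V\subset E$ be the open substack of surjections.
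Then $V$ is quasi-affine over a Grassmannian, so it is a quasi-projective scheme.
The complement of $V$ has codimension $m-N+1$ in each fiber, whence
\begin{equation}
 \label{small}
 \dim(E\setminus V)<n+e.
\end{equation}
By \ref{K1}--\ref{K3}, the pullback $A_n(\V)\to A_{n+e}(V)$ is bijective.
By \eqref{small}, the complexes $C_*(U_E,n+e+d_U)$ and $C_*(U_V,n+e+d_U)$ coincide.
So the pullbacks
\[
 h_i(\V,n)\longrightarrow h_i(E,n+e)\longrightarrow h_i(V,n+e)
\]
are isomorphisms.
Lemma~\ref{schemecase} now gives almost isomorphisms
\begin{equation}
 \label{open}
 A_n(\V)\longrightarrow h_0(\V,n),\qquad
 \rho\colon H_1(V,n+e)\longrightarrow h_1(\V,n).
\end{equation}

Next, let $K$ be the kernel of $A_n(\Z)\to A_n(\Y)$, and let $\mathbf{K}$ be the kernel of $h_0(\Z,n)\to h_0(\Y,n)$.
We have a commutative diagram with exact rows
\[
\begin{array}{ccccccccc}
 K&\to&A_n(\Z)&\to&A_n(\Y)&\to&A_n(\V)&\to&0\\
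 \downarrow&&\downarrow&&\downarrow&&\downarrow&&\\
 \mathbf{K}&\to&h_0(\Z,n)&\to&h_0(\Y,n)&\to&h_0(\V,n)&\to&0.
\end{array}
\]
By the five lemma, it remains to show that $K\to\mathbf{K}$ has negligible cokernel.
The map $\partial\colon h_1(\V,n)\to\mathbf{K}$ is surjective, and $\rho$ has negligible cokernel.
So it suffices to prove the following:
\begin{quote}
For every $\beta\in H_1(V,n+e)$, there is $z\in K$ such that $u^*z=\partial\rho_U(\beta)$ for all $U\in\D$.
\end{quote}

Extend $\mathcal{E}$ to a coherent sheaf on $\Y$ \cite[Corollaire~15.5]{LMB}, and let $\pi\colon\Y'\to\Y$ be the Grassmannian of its locally free quotients of rank $N$.
Then $\pi$ is projective and is an isomorphism over $\V$.
The universal quotient extends $\mathcal{E}$, so $E$ extends to a vector bundle $E'$ on $\Y'$.
Put $\Z':=\pi^{-1}(\Z)$ and $F:=E'|_{\Z'}$.

Represent $\beta$ by a finite family of points $y_\alpha\in V$ of dimension $n+e+1$ and functions $f_\alpha\in k(y_\alpha)^\times$; if $\Lambda=\mathbb{Q}$, we first replace $\beta$ by a multiple.
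Regard $f_\alpha$ as a rational function on the closure of $y_\alpha$ in $E'$, and put
\[
 \zeta:=\sum_\alpha\operatorname{div}(f_\alpha).
\]
This is a cycle of dimension $n+e$ on $E'$.
It vanishes on $V$ because $\beta$ is a homology class, and it has no component with generic point in $E\setminus V$ by \eqref{small}.
So it is a cycle on $F$.
Let $z'\in A_n(\Z')$ be the class whose pullback to $F$ is $[\zeta]$, and put $z:=\pi_*z'$.
By \ref{K4}, the class of $\zeta$ on $E'$ is zero.
Hence $z'$ maps to zero in $A_n(\Y')$, and $z\in K$.

For $U\in\D$, pull back the chain $(f_\alpha)$ to $U_V$ and regard it as a chain on $U_{E'}$.
Its boundary is $u^*\zeta$, because divisors commute with smooth pullback.
Thus the boundary map for $U_F\subset U_{E'}$ sends $u^*\beta$ to $u^*[\zeta]$.
Boundary maps commute with the pullback along $E'\to\Y'$ and with $\pi_*$.
We conclude that $\partial\rho_U(\beta)=\pi_*u^*z'=u^*z$.
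\end{proof}

\subsection{}
\label{limit}
Passing to the limit is now formal.

\begin{cor*}
The map $A_n(\X)\to\varprojlim_{U\in\D}A_{n+d_U}(U)$ is bijective, and $A_n(\X)\to A_{n+d_U}(U)$ is split injective for some $U\in\D$.
\end{cor*}
\begin{proof}
Apply Proposition~\ref{stackcase} to $\Y=\X$.
The transition maps between the kernels of the maps $u^*$ are inclusions of subgroups of $A_n(\X)$.
Since the kernel functor is negligible, there is $U_1$ with $u_1^*$ injective.
Since the cokernel functor is negligible, there is $\varphi\colon U_1\to U_2$ such that the image of $\varphi^!$ lies in the image of $u_1^*$.
Then $(u_1^*)^{-1}\varphi^!$ is a retraction of $u_2^*$.

Let $(\alpha_U)$ be a compatible family.
Each $\alpha_U$ lies in the image of $u^*$, again because the cokernel is negligible.
Write $\alpha_{U_1}=u_1^*\alpha$.
Given $U$, choose $U'$ receiving morphisms from $U$ and $U_1$, and write $\alpha_{U'}=u'^*\alpha'$.
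Restriction to $U_1$ gives $\alpha'=\alpha$, and restriction to $U$ then gives $\alpha_U=u^*\alpha$.
\end{proof}

\subsection{}
\label{pairs}
Let $\Y\to\X$ be any morphism of stacks.
Let $\Ch(\Y/\X)$ be the category of pairs $(U,T)$, where $U$ is a chart of $\X$ and $T$ is a chart of $U_\Y$.
A morphism $(U,T)\to(U',T')$ consists of a morphism of charts $\varphi\colon U\to U'$ and a morphism $\psi\colon T\to T'$ over $U'_\Y$.
Sending $(U,T)$ to $T$ defines a functor to $\Ch(\Y)$.

\begin{lem*}
The category $\Ch(\Y/\X)$ is exhaustive for $\Y$.
\end{lem*}
\begin{proof}
Disjoint unions give \ref{E1}, and two applications of \ref{S1} give \ref{E2}.
For \ref{E3}, take an object $(U,T)$ and morphisms $a,b\colon J\to T$ over $\Y$, with $J$ affine.
By Corollary~\ref{contract}, there is a closed immersion of charts $\varphi\colon U\to U'$ such that the two induced morphisms $J\to U'$ are homotopic over $\X$.
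Equivalently, the two induced morphisms $J\to U'_\Y$ are connected by homotopies
\[
 H_1,\dots,H_r\colon J\times\A^1\longrightarrow U'_\Y
\]
over $\Y$.
Since $U_\Y$ is closed in $U'_\Y$, the chart $T$ is contained in a chart $T_0$ of $U'_\Y$ by \ref{S3}.
Using $a$, each $H_j$ lifts to
\[
 U'_\Y\times_\Y T=U'\times_\X T.
\]
This is a separated algebraic space, smooth over $U'_\Y$.
By Lemma~\ref{structure}, $H_j$ lifts to a morphism $\widetilde{H}_j$ into a chart $T_j$ of $U'_\Y$.

Put $T':=T_0\sqcup\dots\sqcup T_r$.
Each of the pairs
\[
 \bigl(a,\widetilde{H}_1|_0\bigr),\quad
 \bigl(\widetilde{H}_1|_1,\widetilde{H}_2|_0\bigr),\quad\dots,\quad
 \bigl(\widetilde{H}_r|_1,b\bigr)
\]
consists of two lifts to $T'$ of one morphism $J\to U'_\Y$.
Applying Corollary~\ref{contract} to the stack $U'_\Y$ once for each pair, we may enlarge $T'$ so that the members of each pair are homotopic over $U'_\Y$.
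Then $a$ and $b$ become homotopic over $\Y$ in $T'$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
\label{proofmain}
Corollary~\ref{limit} for $\D=\Ch(\X)$ gives assertion \eqref{main2}, as well as assertion \eqref{main1} for $\Y=\X$.
For general $\Y$, the same corollary and Lemma~\ref{pairs} give
\begin{equation}
 \label{pairlim}
 A_n(\Y)\xrightarrow{\ \sim\ }\varprojlim_{(U,T)\in\Ch(\Y/\X)}A_{n+\dim(T/\Y)}(T).
\end{equation}
This proves the injectivity in \eqref{main1}.

Let $\gamma_U\in A_{n+d_U}(U_\Y)$ be a compatible family.
For a pair $(U,T)$, let $t\colon T\to U_\Y$ be the structural morphism.
We claim that the classes $t^*\gamma_U$ are compatible.
Given $(\varphi,\psi)\colon(U,T)\to(U',T')$, put $T'':=T'\times_{U'}U$.
This is a chart of $U_\Y$, and $\psi$ factors as
\[
 T\xrightarrow{\ \psi_1\ }T''\xrightarrow{\ \psi_2\ }T',
\]
where $\psi_1$ is a morphism of charts of $U_\Y$.
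The morphism $\psi_2$ is a base change of $\varphi$, and it is a morphism of charts of $\Y$ of the same relative dimension as $\varphi$.
So $\psi_2^!=\varphi^!$ on $A_*(T')$.
Using \ref{K2} and Lemma~\ref{charts}, we get
\[
 \psi^!t'^*\gamma_{U'}=\psi_1^!\varphi^!t'^*\gamma_{U'}=\psi_1^!t''^*\varphi^!\gamma_{U'}=t^*\gamma_U,
\]
as claimed.
By \eqref{pairlim}, there is $\gamma\in A_n(\Y)$ such that $u^*\gamma-\gamma_U$ vanishes on every chart of $U_\Y$.
By the case already proved, applied to the stack $U_\Y$, we have $u^*\gamma=\gamma_U$.
\qed

\section{Operational Chow groups}
\label{sec:op}

\subsection{}
We recall two further operations on Kresch's groups.
Representable proper morphisms have functorial pushforwards, by Bae, Schmitt and Skowera \cite[Appendix~B]{BS}.
A representable local complete intersection morphism $i\colon\Z\to\W$ has refined Gysin maps $i^!\colon A_*(B)\to A_*(B\times_\W\Z)$ for stacks $B$ over $\W$ \cite[\S5.1]{Kre}.
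These are functorial in $i$, are unchanged when $i$ is replaced by a flat base change, and agree with flat pullback when $i$ is smooth.
Both operations are defined with integer coefficients and commute with flat pullback.
They apply to all our stacks, which are stratified by quotient stacks by \ref{S2}.

\begin{dfn*}
Let $f\colon\Y\to\X$ be a morphism of stacks.
An element of $A^p_{\st}(f)$ is a collection of homomorphisms
\[
 c\colon A_n(B)\longrightarrow A_{n-p}(B_\Y),
\]
for all $n$ and all stacks $B$ over $\X$, commuting with flat pullback, representable proper pushforward, and refined Gysin maps of representable local complete intersection morphisms.
The group $A^p_{\sch}(f)$ is defined in the same way, using only schemes $B$ and Gysin maps of regular closed immersions of schemes.
\end{dfn*}

For $f=\mathrm{id}_\X$, we write $A^*_{\st}(\X)$ and $A^*_{\sch}(\X)$.
When $\Lambda=\mathbb{Q}$, these are the rings $\mathrm{CH}^*_{\mathrm{OP}}$ of \cite{BS} and $\mathrm{CH}^*_{\mathrm{op}}$ of \cite{BHPSS}.

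\subsection{}
\label{test}
The following theorem answers the question of Holmes and Spelier.

\begin{thm*}
For every morphism of stacks $f\colon\Y\to\X$, the restriction $A^p_{\st}(f)\to A^p_{\sch}(f)$ is an isomorphism.
\end{thm*}
\begin{proof}
Let $c\in A^p_{\sch}(f)$, let $B$ be a stack over $\X$, and let $\beta\in A_n(B)$.
As $U$ runs over the charts of $B$, the classes $c(u^*\beta)\in A_*(U_\Y)$ are compatible.
Indeed, $\varphi^!$ is the composition of a flat pullback and the Gysin map of a regular closed immersion of schemes.
By Theorem~\ref{main} for $B_\Y\to B$, there is a unique $\tilde{c}(\beta)\in A_{n-p}(B_\Y)$ with
\begin{equation}
 \label{ext}
 u^*\tilde{c}(\beta)=c(u^*\beta)\qquad\text{for all }U\in\Ch(B).
\end{equation}
By the uniqueness, $\tilde{c}=c$ when $B$ is a scheme, and $\tilde{c}$ is the only possible extension of $c$.
We must check the three compatibilities.
By Theorem~\ref{main}, an identity in the Chow group of a stack can be tested after base change to the charts of any stack to which it maps.

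Let $g\colon B_1\to B$ be flat.
It suffices to test the identity $g^*\tilde{c}=\tilde{c}g^*$ on the charts $T$ of $B_1\times_BU$, where $U$ is a chart of $B$.
Then $t\colon T\to B_1$ is a chart, and $h\colon T\to U$ is a flat morphism of schemes.
By \eqref{ext},
\[
 t^*g^*\tilde{c}(\beta)=h^*c(u^*\beta)=c(h^*u^*\beta)=c(t^*g^*\beta)=t^*\tilde{c}(g^*\beta).
\]
Thus $\tilde{c}$ commutes with flat pullback.

Let $g\colon B_1\to B$ be representable and proper.
Testing on the charts of $B$, we may assume that $B$ is an affine scheme.
If $g$ is representable by schemes, the identity $g_*\tilde{c}=\tilde{c}g_*$ is now a property of $c$.
In general, $B_1$ is a separated algebraic space.
By Chow's lemma \cite[IV.3.1]{Knu}, $A_*(B_1)$ is generated by classes $h_*\beta$, where $h$ is a proper morphism from a scheme.
Both $h$ and $gh$ are representable by schemes, so
\[
 g_*\tilde{c}(h_*\beta)=g_*h_*\tilde{c}(\beta)=\tilde{c}(g_*h_*\beta).
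\]

Finally, let $i\colon\Z\to\W$ be a representable local complete intersection morphism, and let $B\to\W$ be given.
Testing on the charts of $\W$, and then on those of $\Z$, we may assume that $\W$ and $\Z$ are affine schemes.
Then $i$ is a regular closed immersion into $\W\times\A^m$ followed by the projection.
Since flat pullback has been treated, we may assume that $i$ is a regular closed immersion.
Testing on the charts of $B$, we may assume that $B$ is a scheme, and the identity $i^!\tilde{c}=\tilde{c}\,i^!$ is a property of $c$.
\end{proof}

\subsection{}
\label{PD}
From now on, we identify the two operational rings and denote them by $A^*(\X)$.
We come to the question of \cite{BHPSS}.

\begin{thm*}
Let $\X$ be a smooth stack of pure dimension $d$.
Then
\[
 A^p(\X)\longrightarrow A_{d-p}(\X),\qquad c\longmapsto c([\X]),
\]
is an isomorphism, and its inverse is the map $\Psi$ of \eqref{Psi}.
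\end{thm*}
\begin{proof}
A chart $U$ of $\X$ is a smooth affine scheme.
So $c\mapsto c([U])$ is an isomorphism $A^p(U)\to A_{d+d_U-p}(U)$ by \cite[Proposition~17.4.2]{Ful}.
By Theorem~\ref{test}, the elements of $A^p(U)$ act on all stacks over $U$.

Assume that $c([\X])=0$.
Then $c([U])=0$, so the restriction of $c$ to $A^p(U)$ vanishes for every chart $U$.
For a stack $B$ over $\X$ and $\beta\in A_*(B)$, the pullback of $c(\beta)$ to $U_B$ is $c(u^*\beta)=0$.
By Theorem~\ref{main} for $B\to\X$, we get $c(\beta)=0$.
This proves the injectivity.

Let $\alpha\in A_{d-p}(\X)$, and let $c_U\in A^p(U)$ be the class with $c_U([U])=u^*\alpha$.
For $\varphi\colon U\to U'$, we have
\[
 c_{U'}([U])=c_{U'}(\varphi^![U'])=\varphi^!u'^*\alpha=u^*\alpha.
\]
So $c_{U'}$ restricts to $c_U$.
Hence, for $B$ and $\beta$ as above, the classes $c_U(u^*\beta)\in A_*(U_B)$ are compatible.
By Theorem~\ref{main}, they come from a unique class $c(\beta)\in A_*(B)$.
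Flat pullbacks, proper pushforwards and refined Gysin maps commute with $u^*$ and with $c_U$.
By the uniqueness, they commute with $c$.
Thus $c\in A^p(\X)$.
We have $c([\X])=\alpha$, since this holds on every chart.
This proves the surjectivity.

The operation $\Psi(\alpha)$ is the intersection with $\alpha$, defined by the Gysin map of the diagonal of $\X$.
In particular, $\Psi(\alpha)([U])=u^*\alpha$ for every chart $U$.
Therefore $\Psi(\alpha)([\X])=\alpha$, which gives the last assertion.
\end{proof}

\begin{rem}
For a stack which is only locally of finite type, the Chow group is defined as the limit over the quasi-compact open substacks \cite[Appendix~A]{BS}.
The operational groups are the corresponding limits as well, because the test objects are of finite type.
So Theorems~\ref{test} and~\ref{PD} extend to this case.
For $(g,n)\neq(1,0)$, they apply to the stack $\mathfrak{M}_{g,n}$ of prestable curves and to the Picard stack $\mathfrak{Pic}_{g,n}$.
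Every operational class on these stacks comes from a unique class in Kresch's Chow ring, and an identity in that ring, integral or rational, can be proved by testing it on smooth affine schemes.
\end{rem}

\end{document}
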